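\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Exact persistent currents of Aharonov-Bohm rings in expanding universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The persistent current of $N$ Dirac fermions on an ideal Aharonov-Bohm ring in the de Sitter expanding universe is obtained exactly, Dirac sea included, as the mean of one hypergeometric function against a positive weight. The current never exceeds its massless value, which it approaches in the remote past only because of the sea. The approximate formula of Cot\u aescu, with a corrected Fermi momentum, is proved to hold at all times with explicit errors of optimal orders $N^{-2}$ and $(\omega/m)^2$, where $\omega$ is the Hubble constant and $m$ the mass. At late times the current per unit conformal time generically oscillates instead of vanishing. We also show that, in a general expanding universe with a variable flux, the partial currents can be flux derivatives of the energies if and only if the Hubble rate and the electric field are constant.
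\end{abstract}

\section{Introduction}

An Aharonov-Bohm (AB) ring carries a persistent current, to which each occupied level contributes the derivative of its energy with respect to the flux. This is the Byers-Yang relation \cite{BY}. For Dirac fermions in Minkowski spacetime the effect is well understood. The ideal ring was solved with the $(1+3)$-dimensional Dirac equation in Ref.~\cite{CAB}, where the partial currents were found to saturate at large angular momenta. The current of the Dirac sea was studied for massless rings in Ref.~\cite{SDC} and for massive rings of finite width in Ref.~\cite{BSG}.

In the de Sitter (dS) universe there are two separate lines of work. Bellucci, Saharian and Nersisyan \cite{BSN} computed the vacuum current along compact dimensions and found that, for massive spinors, it oscillates at late times. Cot\u aescu \cite{C} solved the ideal ring and observed that its time-dependent energies and partial currents still obey the Byers-Yang relation. He then estimated the current of $N$ electrons at $T=0$, without the sea, in three steps: a linearization in the flux, the replacement of the sum over levels by an integral, and an approximation of the Bessel functions that was tested numerically but not proved. The resulting formula saturates in the past and tends to zero in the future. To our knowledge, neither the exact total current at finite $N$ nor the error of this formula has been determined.

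Here we remove all three approximations and include the sea. The principal result is the exact current (\ref{exact}), valid for any mass, flux, particle number and time. From it we derive a sharp saturation bound and the uniform estimate (\ref{main}), which proves the formula of Ref.~\cite{C} once the Fermi number $(N-1)/2$ is replaced by $N/2$. The exact current also corrects both limits in time. Without the sea the current tends to zero in the past instead of saturating, while in the future it oscillates according to Eq.~(\ref{late}). For $N=0$ this oscillation is the one-dimensional instance of that found in Ref.~\cite{BSN}.

In addition, we explain why the Byers-Yang relation survives in the dS universe, by finding all the spatially flat Friedmann-Lema\^\i tre-Robertson-Walker (FLRW) backgrounds and flux histories in which it can hold.

Section 2 reduces the Dirac equation on the ring to the precession of a unit vector. Section 3 treats the Byers-Yang relation and gives an integral form of the partial currents, which are summed in Section 4. The error bounds and the late-time behaviour are derived in Section 5, and Section 6 contains our conclusions. Throughout, $\hbar=c=1$ and $m>0$.

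\section{AB rings in FLRW spacetimes}

Consider the metric $ds^2=dt^2-a(t)^2d\vec x^{\,2}$, with a smooth scale factor and Hubble rate $H=\dot a/a$. The ring is the comoving circle $r=R$, $z=0$. We allow the dimensionless flux parameter to be $\beta+\delta(t)$, with $\beta$ constant and $\delta$ smooth. The restricted Dirac operator of Refs.~\cite{CAB,C} then reads
\begin{equation}
E_D=i\gamma^0\Big(\partial_t+\frac{3H}{2}\Big)+\frac{i}{a}\Big[\gamma^\phi(\partial_\phi+i\beta+i\delta)+\frac12\,\partial_\phi(\gamma^\phi)\Big],
\end{equation}
where $\gamma^\phi=(-\gamma^1\sin\phi+\gamma^2\cos\phi)/R$. The scalar product is $\langle\psi,\psi'\rangle=Ra^3\int_0^{2\pi}\psi^\dagger\psi'\,d\phi$. As in Ref.~\cite{C}, the energy and the current of a state are
\[
E=\Re\langle\psi,i\partial_t\psi\rangle,\qquad I=Ra^3\,\overline\psi\gamma^\phi\psi .
\]
Thus $I$ is the flow per unit conformal time, and the flow per unit proper time is $I/a$.

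In the standard representation, the spinors of half-integer angular momentum $\lambda$ and polarization $\pm$ are
\begin{equation}
U^+_\lambda=\frac{e^{i\lambda\phi}}{\sqrt{2\pi Ra^3}}
\begin{pmatrix}\chi_1e^{-i\phi/2}\\0\\0\\i\chi_2e^{i\phi/2}\end{pmatrix},\qquad
U^-_\lambda=\frac{e^{i\lambda\phi}}{\sqrt{2\pi Ra^3}}
\begin{pmatrix}0\\\chi_1e^{i\phi/2}\\-i\chi_2e^{-i\phi/2}\\0\end{pmatrix}.
\end{equation}
For either polarization, substitution in $E_D\psi=m\psi$ gives
\begin{equation}\label{two}
i\dot\chi=(p\,\sigma_1+m\,\sigma_3)\chi,\qquad p=\frac{\lambda+\beta+\delta(t)}{Ra(t)},
\end{equation}
with the normalization $\chi^\dagger\chi=1$. The unit vector $\vec s=\chi^\dagger\vec\sigma\chi$ therefore precesses as
\begin{equation}\label{bloch}
\dot{\vec s}=2\,\vec h\times\vec s,\qquad \vec h=(p,0,m),
\end{equation}
and it determines both observables,
\begin{equation}\label{EI}
E=\vec h\cdot\vec s,\qquad I=\frac{s_1}{2\pi R}.
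\end{equation}
The physical momentum obeys $\dot p={\cal E}-Hp$, where ${\cal E}=\dot\delta/(Ra)$ is the electric force along the ring.

In the dS universe with constant flux we have $a=e^{\omega t}$ and $\delta=0$, and we write
\begin{equation}
\mu=\frac m\omega,\qquad x=\frac{1}{\omega Ra},\qquad \zeta=\frac p\omega=x(\lambda+\beta).
\end{equation}
For $\zeta>0$ the positive-frequency (Bunch-Davies) solution is \cite{C}
\begin{equation}\label{BD}
\chi_1=\sqrt{\zeta/\pi}\,K_{\frac12-i\mu}(-i\zeta),\qquad
\chi_2=\sqrt{\zeta/\pi}\,K_{\frac12+i\mu}(-i\zeta).
\end{equation}
Since $K_\nu(z)\sim\sqrt{\pi/2z}\,e^{-z}$ for large $z$, its vector $\vec s$ tends to $(1,0,0)$ as $\zeta\to\infty$. For $\zeta<0$ one takes $(\chi_1,-\chi_2)$ at $|\zeta|$. Hence $j(\zeta)\equiv s_1$ is odd and $E$ is even, and Eq.~(\ref{EI}) reproduces the partial currents and energies of Ref.~\cite{C}. The negative-frequency solution is orthogonal to $\chi$, so that its vector is $-\vec s$.

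\section{Energy and partial currents}

We first return to arbitrary $a(t)$ and $\delta(t)$. As $\partial_\beta p=1/(Ra)$, Eq.~(\ref{EI}) shows that the Byers-Yang relation
\begin{equation}\label{BYr}
I=\frac{a}{2\pi}\,\frac{\partial E}{\partial\beta}
\end{equation}
is equivalent to $\vec h\cdot\partial_\beta\vec s=0$. The Hellmann-Feynman theorem generally acquires such an extra term for non-stationary states \cite{HP,KM}. We want to know when this term vanishes.

Suppose that a smooth family of unit solutions $\vec s(t,\beta)$ obeys Eq.~(\ref{BYr}) on an open rectangle of the $(t,\beta)$ plane. Let ${\cal O}$ be the open subset where $s_2\ne0$. There $\vec h\times\vec s\neq0$, and $\partial_\beta\vec s$ is orthogonal to both $\vec h$ and $\vec s$. Thus $\partial_\beta\vec s=\kappa\,\dot{\vec s}$ for a smooth function $\kappa$. We differentiate this identity in $t$ and Eq.~(\ref{bloch}) in $\beta$, and compare the mixed derivatives:
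\begin{equation}
\big(\dot\kappa\,\vec h+\kappa\,\dot{\vec h}-\partial_\beta\vec h\big)\times\vec s=0 .
\end{equation}
The vector in parentheses is parallel to $\vec s$, but its second component is zero, so it vanishes. Its third and first components give
\begin{equation}\label{kap}
\dot\kappa=0,\qquad \kappa\,\dot p=\frac1{Ra}.
\end{equation}
Consequently $\partial_t(a\dot p)=0$ on ${\cal O}$.

On an open set where $s_2\equiv0$, Eq.~(\ref{bloch}) gives $\dot s_1=\dot s_3=0$ and $ms_1=ps_3$. Here $s_3\neq0$ because $|\vec s|=1$, so $\dot p=0$ on that set. By continuity,
\begin{equation}\label{cond}
0=\partial_t(a\dot p)=a\big(\dot{\cal E}-\dot Hp\big)
\end{equation}
on the whole rectangle. At fixed $t$ the momentum $p$ runs over an interval, whence $\dot H=\dot{\cal E}=0$.

Conversely, let $H$ and ${\cal E}$ be constant. If both are zero, the stationary states obey Eq.~(\ref{BYr}). Otherwise $a\dot p$ is independent of $t$ and vanishes for at most one $\beta$, which we leave outside the rectangle. Any unit solution of the regular linear equation $({\cal E}-Hp)\,\vec n\,'(p)=2\vec h\times\vec n$ then gives a solution $\vec s=\vec n(p(t,\beta))$ of Eq.~(\ref{bloch}) with $\vec h\cdot\partial_\beta\vec s=0$.

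There are no other such families. Indeed, ${\cal O}$ is dense when $\dot p\ne0$, and Eq.~(\ref{kap}) says that $\vec s$ is constant along the level curves of $p$. These curves are connected because $p$ is strictly monotonic in each variable. We have proved the following.

\begin{result}
A smooth family of normalized solutions of Eq.~(\ref{two}) obeying the Byers-Yang relation on some interval of fluxes exists if and only if $H$ and ${\cal E}$ are constant. On a rectangle where $\dot p\neq0$, these families are exactly those whose vector $\vec s$ depends on $t$ and $\beta$ only through $p$.
\end{result}

The relation found in Ref.~\cite{C} thus singles out the dS and Minkowski geometries, but it tolerates a constant electric field and does not require the Bunch-Davies state.

Note that the condition $|\vec s|=1$ matters. If the two polarizations are superposed with different functions $\chi$, the length of the mean vector $\vec s$ may depend on $\beta$. For $a^2=\sin2mt$ and $\delta=0$, where $\dot H+2H^2=-2m^2$, any constant multiple of
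\[
\Big(1-\frac{m^2}{2p^2},\ \frac{mH}{2p^2},\ \frac mp\Big)
\]
then satisfies both Eqs.~(\ref{bloch}) and (\ref{BYr}).

From now on we consider the dS modes (\ref{BD}). For $\zeta>0$, Eq.~(\ref{bloch}) becomes
\begin{equation}\label{sys}
\zeta\frac{ds_1}{d\zeta}=2\mu s_2,\qquad \zeta\frac{ds_2}{d\zeta}=2\zeta s_3-2\mu s_1,\qquad \frac{ds_3}{d\zeta}=-2s_2 .
\end{equation}
We solve this system with the transform $L[f]=\int_0^\infty e^{-2\zeta u}f(u)\,du$ and the function
\begin{equation}\label{F}
F(u)={}_2F_1(i\mu,-i\mu;1;-u^2),
\end{equation}
whose properties are collected in the Appendix. We claim that
\begin{equation}\label{lap}
s_1=2\zeta L[F]=1+L[F'],\qquad s_2=2\mu L\Big[\frac{uF}{1+u^2}\Big],\qquad s_3=2\mu L\Big[\frac{F}{1+u^2}\Big].
\end{equation}
The last two equations of (\ref{sys}) follow by differentiation under the integral. For the first one, Eq.~(\ref{Fode}) gives
\[
\zeta\frac{ds_1}{d\zeta}=-2\zeta L[uF']=-L[(uF')']=2\mu s_2 .
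\]
Moreover, the vector (\ref{lap}) tends to $(1,0,0)$ as $\zeta\to\infty$. The difference of two solutions of Eq.~(\ref{bloch}) has constant length, so (\ref{lap}) is the vector of the mode (\ref{BD}).

The formula for $s_1$ is of the same type as Nicholson's integral for $J_\nu^2+Y_\nu^2$ \cite{NIST}. Its advantage is that $\lambda$ enters only through an exponential. Together with Eq.~(\ref{Fb}) it also bounds the rate of saturation of the partial currents,
\begin{equation}\label{jsat}
0<1-j(\zeta)\le L\big[|F'|\big]\le\frac{\mu^2}{2\zeta^2}\qquad(\zeta>0).
\end{equation}

\section{Persistent current}

The two polarizations contribute independently, so we work with one of them. Fill the Bunch-Davies sea and add $N\ge0$ fermions with consecutive values of $\lambda$. We denote by $b$ the centre of the occupied values of $\lambda+\beta$. The empty positive-frequency levels are then
\begin{equation}
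\lambda+\beta=y_n^+\quad\mbox{and}\quad\lambda+\beta=-y_n^-,\qquad y_n^\pm=q+n\pm b,\qquad q=\frac{N+1}2,
\end{equation}
with $n=0,1,\dots$. For $N=0$ this defines $b$ as $\beta$ modulo 1.

We assume $|b|<q$, which means that the filled block separates the empty levels of positive and negative momentum. The lowest levels are filled when $|b|\le\frac12$, and larger values describe displaced Fermi seas. The case of Ref.~\cite{C} is $N$ even and $b=\beta$. For $b=0$ the current vanishes by symmetry, so we take $b\ne0$.

The sea contributes $-I_\lambda$ for each $\lambda$. We define the total current with a gauge-invariant exponential cutoff, as in flat space \cite{SDC}:
\begin{equation}\label{def}
{\cal I}_N=\lim_{\epsilon\to0^+}\sum_\lambda e^{-\epsilon|\lambda+\beta|}(n_\lambda-1)I_\lambda ,
\end{equation}
where $n_\lambda=0,1$ are the occupation numbers. Only the empty levels remain in this sum, and since $j$ is odd,
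\[
2\pi R\,{\cal I}_N=\lim_{\epsilon\to0^+}\sum_{n\ge0}\Big[e^{-\epsilon y_n^-}j(xy_n^-)-e^{-\epsilon y_n^+}j(xy_n^+)\Big].
\]
We insert $j=1+L[F']$ and use the geometric series
\begin{equation}\label{geo}
\sum_{n\ge0}\big(e^{-2vy_n^-}-e^{-2vy_n^+}\big)=2b\,e^{-Nv}G(v),\qquad G(v)=\frac{\sinh2bv}{2b\sinh v}.
\end{equation}
The constant term of $j$ contributes $2b\,e^{-N\epsilon/2}G(\epsilon/2)\to2b$. The rest converges absolutely by Eq.~(\ref{jsat}), so we may set $\epsilon=0$ in it and sum under the integral:
\[
2\pi R\,{\cal I}_N=2b+2b\int_0^\infty F'(u)\,e^{-Nxu}G(xu)\,du .
\]
An integration by parts cancels the first term and brings in the weight
\begin{equation}
w(v)=-\frac{d}{dv}\Big[e^{-Nv}G(v)\Big]=e^{-Nv}G\,\Big(N-\frac{G'}G\Big).
\end{equation}

This weight is positive. To see this, put $c=2|b|$ and $\varphi(y)=y\coth y$, so that $G'/G=[\varphi(cv)-\varphi(v)]/v$. As $0<\varphi'<1$, this ratio is negative for $c<1$. It is at most $c-1<N$ for $c\ge1$. Furthermore, $w$ decays exponentially and its integral is $G(0)=1$.

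The bounds (\ref{Fb}) can therefore be averaged against $w$. By Eq.~(\ref{geo}) the second moment of $w$ is
\[
M=\frac{\zeta_H(2,q-b)-\zeta_H(2,q+b)}{4b},
\]
where $\zeta_H$ is the Hurwitz zeta function. Since $\mu/x=mRa$, we arrive at our principal result.

\begin{result}
For $N\ge0$, $0<|b|<(N+1)/2$ and all $t$, the persistent current per polarization is
\begin{equation}\label{exact}
{\cal I}_N(t)=I_{max}\int_0^\infty F\big(\omega Re^{\omega t}v\big)\,w(v)\,dv,\qquad I_{max}=\frac{b}{\pi R},
\end{equation}
where $w$ is a probability density independent of $m$, $\omega$, $R$ and $t$. It obeys
\begin{equation}\label{sat}
|{\cal I}_N|<|I_{max}|,\qquad 0<1-\frac{{\cal I}_N}{I_{max}}\le M\,(mRa)^2 .
\end{equation}
\end{result}

The constant $M$ is optimal. Indeed, $(1-F(u))/u^2\to\mu^2$ as $u\to0$, so by dominated convergence the two sides of the last inequality have ratio tending to 1 as $t\to-\infty$.

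The sum over the occupied positive-frequency levels alone, which is the quantity defined in Ref.~\cite{C}, equals ${\cal I}_N-{\cal I}_0$ for even $N$ and $b=\beta\in(-\frac12,\frac12)$. By Eq.~(\ref{sat}) it is $O(a^2)$ as $t\to-\infty$, and so it does not saturate. In this limit equal numbers of fermions move at the speed of light in the two directions. The whole current $I_{max}$ then comes from the sea, as for a massless ring in flat space \cite{SDC}.

\section{Approximation}

We compare Eq.~(\ref{exact}) first with the partial current at the Fermi momentum, and then with an elementary function.

Let $N\ge1$ and $c=2|b|\le1$. Eq.~(\ref{lap}) gives $j(Nx/2)=\int_0^\infty F(v/x)Ne^{-Nv}dv$. Writing $1-G(v)=r(v^2)$, we have
\begin{equation}\label{diff}
\frac{{\cal I}_N}{I_{max}}-j\Big(\frac{Nx}2\Big)=\int_0^\infty F\Big(\frac vx\Big)\frac{d}{dv}\Big[e^{-Nv}r(v^2)\Big]dv .
\end{equation}
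As $|F|\le1$, it suffices to bound the total variation of $e^{-Nv}r(v^2)$. The product formula for $\sinh$ gives
\[
1-r(y)=\prod_{n\ge1}\Big(c^2+\frac{1-c^2}{1+y/(\pi n)^2}\Big),
\]
whose factors are positive, non-increasing and convex in $y$. So $r$ is bounded, non-decreasing and concave, with $r(0)=0$ and $r'(0)=(1-c^2)/6$. Hence
\[
r(y)=\int_0^\infty\min(y,z)\,|r''(z)|\,dz,\qquad\int_0^\infty|r''(z)|\,dz=\frac{1-c^2}6 .
\]
Each function $e^{-Nv}\min(v^2,z)$ rises from zero to a single maximum, at most $4/(eN)^2$, and returns to zero. Its total variation is at most $8/(eN)^2$, and therefore
\begin{equation}\label{errN}
\Big|\frac{{\cal I}_N}{I_{max}}-j\Big(\frac{Nx}2\Big)\Big|\le\frac{4(1-4b^2)}{3e^2N^2}<\frac1{5N^2}.
\end{equation}

The order $N^{-2}$ is optimal. To check this, keep $\zeta=Nx/2$ fixed and rescale $v\to v/N$ in Eq.~(\ref{diff}). By dominated convergence, $N^2$ times the difference tends to $-(1-4b^2)\zeta^2j''(\zeta)/6$. The same computation shows that using the Fermi number $(N-1)/2$ in place of $N/2$ produces a larger error, asymptotic to $\zeta j'(\zeta)/N$.

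We now approximate $j$ itself by adiabatic iteration \cite{Berry}, keeping track of the remainder. For $\zeta>0$ put
\[
S=\sin\vartheta=\frac{p}{\sqrt{p^2+m^2}},\qquad C=\cos\vartheta,\qquad 0<\vartheta<\frac\pi2,
\]
and expand
\[
\vec s=A\,(S,0,C)+B\,(C,0,-S)+D\,(0,1,0).
\]
Since $\dot\vartheta=-\omega SC$, Eq.~(\ref{bloch}) becomes
\begin{equation}\label{ABD}
A'=B,\qquad B'=-A+\Omega D,\qquad D'=-\Omega B,\qquad\Omega=\frac{2\mu}{SC^2},
\end{equation}
where the primes now denote $d/d\vartheta$. The solution we need tends to $(A,B,D)=(1,0,0)$ as $\vartheta\to\pi/2$. The functions
\begin{equation}
\tilde A=1-\frac{S^2C^4}{8\mu^2},\qquad \tilde B=-\frac{SC^3(1-3S^2)}{4\mu^2},\qquad \tilde D=\frac{SC^2}{2\mu}-\frac{Q}{16\mu^3},
\end{equation}
with $Q=SC^4(2-25S^2+35S^4)$, have the same limit. They satisfy the first two equations (\ref{ABD}) exactly, while in the third one $\tilde D'+\Omega\tilde B=-Q'/(16\mu^3)$.

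The system (\ref{ABD}) generates rotations. By variation of constants, the distance between $(A,B,D)$ and $(\tilde A,\tilde B,\tilde D)$ is thus at most $(16\mu^3)^{-1}\int_0^{\pi/2}|Q'|\,d\vartheta$. Now
\[
256\,Q=35\sin9\vartheta+65\sin7\vartheta-8\sin5\vartheta-64\sin3\vartheta-26\sin\vartheta ,
\]
and the functions $\cos k\vartheta$ with odd $k$ are orthogonal on $(0,\pi/2)$, with squared norm $\pi/4$. The Cauchy-Schwarz inequality bounds this distance by
\[
\frac{\pi}{2\sqrt2}\,\frac{\sqrt{315^2+455^2+40^2+192^2+26^2}}{4096\,\mu^3}<\frac1{6\mu^3}.
\]
Since $j=SA+CB$ and $E=A\sqrt{p^2+m^2}$, we obtain, for all $\zeta>0$ and $\mu>0$,
\begin{equation}\label{errmu}
\Big|\,j-S+\frac{SC^4(2-5S^2)}{8\mu^2}\Big|<\frac1{6\mu^3},\qquad
\Big|\frac{E}{\sqrt{p^2+m^2}}-1+\frac{S^2C^4}{8\mu^2}\Big|<\frac1{6\mu^3}.
\end{equation}
These inequalities replace the numerical tests of Ref.~\cite{C}.

The interior extrema of $SC^4(2-5S^2)$ lie at $S^2=(25\mp\sqrt{345})/70$, where it takes the values $0.385\ldots$ and $-0.125\ldots$. It follows that
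\begin{equation}\label{c0}
\lim_{\mu\to\infty}\mu^2\sup_{\zeta>0}|j-S|=0.048\ldots<\frac1{20},
\end{equation}
so the order $\mu^{-2}$ is also optimal. Combining Eqs.~(\ref{errN}) and (\ref{errmu}) gives the final estimate.

\begin{result}
For $N\ge1$, $0<|b|\le\frac12$ and all $m$, $\omega$, $R$ and $t$,
\begin{equation}\label{main}
\left|\frac{{\cal I}_N(t)}{I_{max}}-\frac{\Lambda e^{-\omega t}}{\sqrt{1+\Lambda^2e^{-2\omega t}}}\right|<\frac1{5N^2}+\frac{\omega^2}{20\,m^2}+\frac{\omega^3}{6\,m^3},\qquad\Lambda=\frac{N}{2mR}.
\end{equation}
\end{result}

We can also say when the vacuum current may be neglected. For $N=0$ the function $W=w/v$ is even, smooth and exponentially decreasing, together with its derivatives. We use Eq.~(\ref{Fode}) in Eq.~(\ref{exact}) and integrate twice by parts, with no boundary terms:
\[
\frac{{\cal I}_0}{I_{max}}=-\frac1{4\mu^2}\int_0^\infty F\Big(\frac vx\Big)\frac d{dv}\Big[v\frac d{dv}\big((x^2+v^2)W\big)\Big]dv .
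\]
Thus $|{\cal I}_0/I_{max}|\le K\,[\mu^{-2}+(mRa)^{-2}]$, where $K$ depends only on $b$. The formula in Eq.~(\ref{main}) therefore also describes the sum without the sea when $m\gg\omega$ and $mRa\gg1$.

Finally we turn to $t\to\infty$, where the elementary formula tends to zero and the remainder takes over. By Eq.~(\ref{Finf}), the difference $F(u)-\Re(C_\mu u^{2i\mu})$ is integrable on $(0,\infty)$. As $w$ is bounded, replacing $F$ by this asymptotic form changes the integral (\ref{exact}) by $O(x)$. Eq.~(\ref{geo}) gives the Mellin transform
\begin{equation}
2b\int_0^\infty v^sw(v)\,dv=2^{-s}\Gamma(1+s)Z(s),\qquad Z(s)=\zeta_H(s,q-b)-\zeta_H(s,q+b).
\end{equation}
This holds for $\Re s>1$ by termwise integration, and for $\Re s>-1$ by analytic continuation. We set $s=2i\mu$ and apply the duplication formula to $\Gamma(1+2i\mu)$.

The function $Z$ is entire, because the poles at $s=1$ cancel, and $Z(0)=2b\neq0$. Its zeros are therefore isolated. Using $|\Gamma(\frac12+i\mu)|^2=\pi/\cosh\pi\mu$, we obtain the last result.

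\begin{result}
Under the assumptions of Result 2, as $t\to\infty$,
\begin{equation}\label{late}
{\cal I}_N(t)=\frac1{2\pi^2R}\,\Re\Big[\Gamma\big(\tfrac12+i\mu\big)^2(2\omega R)^{2i\mu}Z(2i\mu)\,e^{2imt}\Big]+O(e^{-\omega t}).
\end{equation}
For each $N$ and $b$, the amplitude $|Z(2i\mu)|/(2\pi R\cosh\pi\mu)$ is non-zero except on a discrete set of masses. Outside this set the current reverses infinitely often and has no limit.
\end{result}

Exceptional masses can occur. For $N=0$ and $b=\frac13$ we have $Z(s)=(6^s+3^s)L_3(s)$, where $L_3$ is the Dirichlet $L$-function of the non-trivial character modulo 3. The amplitude then vanishes whenever $\mu$ is an odd multiple of $\pi/(2\ln2)$.

The oscillation is also present without the sea. For ${\cal I}_N-{\cal I}_0$ with even $N\geq2$, the function $Z$ is replaced by
\[
\sum_{n=0}^{N/2-1}\Big[\big(n+\tfrac12+\beta\big)^{-s}-\big(n+\tfrac12-\beta\big)^{-s}\Big],
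\]
which is not identically zero for $0<|\beta|<\frac12$. The vanishing limit stated in Ref.~\cite{C} is thus a property of the approximation only.

The same applies to the limit $E\to m$ stated there. From $K_\nu(z)\sim\frac12\Gamma(\nu)(2/z)^\nu$ at small $z$ we find $|\chi_1/\chi_2|^2\to e^{2\pi\mu}$, so that $E\to m\tanh\pi\mu$. This is the familiar thermal factor $1-2/(e^{2\pi\mu}+1)$ of dS particle creation. The behaviour of the Bunch-Davies modes at rest is discussed further in Ref.~\cite{Crest}.

\section{Concluding remarks}

The persistent current of an ideal dS ring is the mean of the function $F$, which contains the mass, against a probability density that contains the filling and the flux. The saturation bound, the finite-size error and the late-time oscillation all follow from this separation.

For electrons in our universe $\mu$ exceeds $10^{38}$, so the gravitational terms of Eq.~(\ref{main}) are negligible and the oscillation cannot be observed. The relevant improvements are then the corrected Fermi momentum and the bound $1/(5N^2)$. The oscillation matters when $m$ is comparable to $\omega$, as may happen during inflation. In proper time it carries the additional redshift factor $e^{-\omega t}$.

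Our results concern free fermions on a comoving ring, and those of Sections 4 and 5 assume a constant flux and the Bunch-Davies sea. Result 1 shows that dS rings in a constant electric field are the only other expanding systems of this type in which the Byers-Yang relation can hold. We have not computed their total current.

\appendix
\section{The function $F$}

We start from the identity $\cos(2\mu\,{\rm arsinh}\,y)={}_2F_1(i\mu,-i\mu;\frac12;-y^2)$ \cite[Sec.~15.4]{NIST}. The mean of $\sin^{2n}\theta$ over $(0,\pi/2)$ is $(\frac12)_n/n!$. Averaging term by term for $|u|<1$ and continuing analytically, we get
\begin{equation}\label{Fint}
F(u)=\frac2\pi\int_0^{\pi/2}\cos\big(2\mu\,{\rm arsinh}(u\sin\theta)\big)\,d\theta .
\end{equation}
Thus $F(0)=1$. Differentiating under the integral and using $|\sin y|\le|y|$ and $|{\rm arsinh}\,y|\le|y|$, we find for $u>0$
\begin{equation}\label{Fb}
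|F(u)|<1,\qquad|F'(u)|\le2\mu^2u,\qquad0<1-F(u)\le\mu^2u^2 .
\end{equation}
In the variable $u$ the hypergeometric equation reads
\begin{equation}\label{Fode}
(1+u^2)(uF')'+4\mu^2uF=0 .
\end{equation}
The connection formula at infinity \cite[Sec.~15.8]{NIST}, which applies because $2i\mu$ is not an integer, gives for $u\to\infty$
\begin{equation}\label{Finf}
F(u)=\Re\big(C_\mu u^{2i\mu}\big)+O(u^{-2}),\qquad
C_\mu=\frac{2\,\Gamma(2i\mu)}{\Gamma(i\mu)\Gamma(1+i\mu)}=\frac{2^{2i\mu}\,\Gamma(\frac12+i\mu)}{\sqrt\pi\,\Gamma(1+i\mu)} .
\end{equation}

\end{document}
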